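\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Fractional Brownian dispersion]{An endpoint well-posedness criterion for dispersive PDEs with fractional Brownian dispersion}
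\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dispersive equations with a $k$-linear nonlinearity, whose dispersion is modulated by a fractional Brownian motion of Hurst index $H\in(0,1)$ plus an arbitrary continuous path. We prove large data local well-posedness under the single assumption that the nonlinearity maps $(X^{s,b})^k$ to $X^{s,-b}$, locally in time, for $b=\frac1{2H}$. Solutions are global in $L^2$ if the mass is conserved. The assumption is equivalent to the mean square boundedness of the first Picard iterate and of its transpose. For these modulations and nonlinearities, this removes the Strichartz or local smoothing hypothesis from Robert's transference theorem. In particular, every such equation with a smooth flow map stays well-posed when $H\le\frac12$, which includes white noise dispersion, and this range of $H$ is optimal for semilinear well-posedness. The periodic Benjamin--Ono equation with white noise dispersion is shown to be locally well-posed for mean zero data in $H^{-1/2}$, where the unmodulated equation is ill-posed.
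\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
This paper concerns the Cauchy problem
\begin{equation}\label{EQ}
\partial_tu+\frac{dW}{dt}\LL u+\NN(u)=0,\qquad u(0)=u_0,
\end{equation}
where $\LL$ is skew-adjoint and $W$ is a continuous real path. The choice $W_t=t$ gives the \emph{unmodulated} equation. The nonlinear Schr\"odinger (NLS) equation with Brownian $W$, a model for optical fibres with random dispersion, was studied by de Bouard and Debussche \cite{dBD} and by Debussche and Tsutsumi \cite{DT}. Chouk and Gubinelli \cite{CG} developed a pathwise theory, based on Young integration and on the $(\rho,\gamma)$-irregularity of \cite{CaG}. A fractional Brownian motion of Hurst index $H$ has this property, with some $\gamma>\frac12$, when $\rho<\frac1{2H}$.

The closest earlier result is the transference theorem of Robert \cite[Theorem 1.4]{R1}. It assumes that the unmodulated equation is solved by \emph{linear} estimates of Strichartz or local smoothing type. It concludes that \eqref{EQ} is well-posed in the same space whenever $W$ has a bounded local time. If the local time is continuous, large data are allowed in critical cases, and $L^2$ solutions of mass conserving equations are global.

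Equations that need multilinear estimates, normal forms or gauge transforms lie outside that theorem. They have been treated one family at a time: the critical periodic NLS equation in \cite[Theorem 1.10]{R1}, the KdV, Benjamin--Ono (BO) and related equations in \cite{CGLLO}, and strongly non-resonant periodic equations in \cite{R2}. The results on critical NLS and on BO require $\rho>1$ and $\rho\ge1$ respectively, so they miss Brownian motion.

We show that for fractional Brownian modulations it does not matter how the unmodulated equation is solved. One multilinear estimate suffices, and we obtain it at the endpoint exponent for every $H$.

\subsection{Assumptions}
Let $X$ be a real separable Hilbert space, for instance $H^s(\mathcal M)$ or a closed subspace of it. Let $\LL$ be skew-adjoint on $X$, and put $U(z)=e^{-z\LL}$.

\smallskip\noindent\textbf{(A0)$_H$} $W=W^H+w$, where $W^H$ is a non-zero multiple of a fractional Brownian motion of Hurst index $H\in(0,1)$, and $w$ is any deterministic continuous path with $w_0=0$.

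\smallskip\noindent\textbf{(A1)} There are orthogonal projections $P_N$, commuting with $U$, that increase to the identity.

\smallskip\noindent\textbf{(A2)} $\NN(u)=\NN(u,\dots,u)$ has degree $k\ge1$. The expression $\jb{\NN(f_1,\dots,f_k),f_0}$ is a real multilinear form on $\bigcup_NP_NX$, symmetric in $f_1,\dots,f_k$ and bounded on each $P_NX$.

\smallskip\noindent\textbf{(A3)} $\jb{\NN(f),f}=0$ for $f\in\bigcup_NP_NX$.

\smallskip
Assumption (A3) is used only for global existence. Put $\NN_N=P_N\NN(P_N\cdot,\dots,P_N\cdot)$ and $\|u\|_{\XX^b}=\|U(-z)u(z)\|_{H^b(\R_z;X)}$. For $X=H^s$, this is the Bourgain norm $X^{s,b}$ of the unmodulated equation. The main assumption is the following.

\smallskip\noindent\textbf{(B)$_b$} For every $\chi\in C_c^\infty(\R)$,
\[
\sup_N\|\chi(z)\NN_N(u_1,\dots,u_k)\|_{\XX^{-b}}\le C_\chi\prod_{j=1}^k\|u_j\|_{\XX^b}.
\]
By translation invariance, it suffices to check this for $\chi$ supported in one small interval. The condition weakens as $b$ increases. The usual contraction argument needs the stronger norm $\XX^{b-1}$ on the left, with $b>\frac12$.

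In the variable $v_t=U(-W_t)u(t)$, the equation with nonlinearity $\NN_N$ becomes the ordinary differential equation
\begin{equation}\label{ODE}
\begin{gathered}
\dot v=F_N(W_t;v,\dots,v),\\
F_N(z;f_1,\dots,f_k)=-U(-z)\NN_N\big(U(z)f_1,\dots,U(z)f_k\big).
\end{gathered}
\end{equation}
Let $v^N$ be its solution with datum $u_0$, and let $u^N=U(W_t)v^N$. Its Picard terms are $V^{0,N}_{s,t}(f)=f$ and
\[
V^{j,N}_{s,t}(f)=\sum_{j_1+\dots+j_k=j-1}\int_s^tF_N\big(W_r;V^{j_1,N}_{s,r}(f),\dots,V^{j_k,N}_{s,r}(f)\big)\,dr .
\]
Set
\[
\kappa=\frac{1-H}2,\qquad J=\lfloor1/\kappa\rfloor,\qquad \Gamma^N_{s,t}=\sum_{j=0}^JV^{j,N}_{s,t}.
\]
We will prove that $\Gamma^N_{s,t}(f)$ has a limit $\Gamma_{s,t}(f)$ in probability, for every $f$ that is measurable at time $s$. Since $\NN(u)$ need not make sense at a fixed time, we define solutions in the manner of Davie \cite{Da}.

\begin{definition}\label{DEF}
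A \emph{solution} of \eqref{EQ} up to a stopping time $\tau$ is a continuous adapted process $u:[0,\tau)\to X$, with $u(0)=u_0$, such that for every $T>0$
\[
\sum_{i=0}^{m-1}\big\|v_{t_{i+1}}-\Gamma_{t_i,t_{i+1}}(v_{t_i})\big\|\longrightarrow0\qquad(m\to\infty)
\]
in probability on $\{T<\tau\}$. Here $t_i=iT/m$ and $v_t=U(-W_t)u(t)$.
\end{definition}

\subsection{Statement of the results}

\begin{theorem}\label{THM:main}
Assume \textup{(A0)$_H$, (A1), (A2)}, and \textup{(B)$_b$} with $b=\frac1{2H}$. For every $u_0\in X$ there are a stopping time $T^*>0$ and a solution $u$ on $[0,T^*)$ with the following properties, for all finite $R,T,p\ge1$.

\textup{(i)} Every solution with datum $u_0$ is a restriction of $u$. If $T^*<\infty$, then $u$ is unbounded on $[0,T^*)$. If $\|u_0\|\le R$ and $h\le1$, then $\PP(T^*<h)\le C_{p,R}h^p$.

\textup{(ii)} Let $\sigma_R=\inf\{t:\|u(t)\|\ge R\}$. Then $u^N\to u$ and
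\begin{equation}\label{Duhamel}
u(t)=U(W_t)u_0-\lim_{N\to\infty}\int_0^tU(W_t-W_r)\NN_N(u(r))\,dr,
\end{equation}
both limits holding in probability, uniformly on $[0,T\wedge\sigma_R]$.

\textup{(iii)} Let $u'$ be the solution with datum $u_0'$, and let $\sigma$ be the first time that $\max(\|u\|,\|u'\|,|W|)\ge R$. Then
\[
\E\sup_{t\le T\wedge\sigma}\|u(t)-u'(t)\|^p\le C_{p,R,T}\|u_0-u_0'\|^p .
\]

\textup{(iv)} If \textup{(A3)} holds, then $T^*=\infty$ and $\|u(t)\|=\|u_0\|$ almost surely.
\end{theorem}

This gives the following transference principle.

\begin{corollary}\label{COR}
Assume \textup{(A0)$_H$, (A1)} and \textup{(A2)}. The conclusions of Theorem~\ref{THM:main} hold in each of the following cases.

\textup{(i)} $H\in(0,1)$ is arbitrary, and the unmodulated equation satisfies the linear and nonlinear estimates assumed in \cite[Theorem 1.4]{R1}. Alternatively, on some time interval its Duhamel operator is bounded from $(U^2_\LL)^k$ to $V^2_\LL$.

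\textup{(ii)} $H\le\frac12$, and the first Picard iterate of the unmodulated equation is bounded: for some $T>0$,
\begin{equation}\label{Picard}
\sup_N\sup_{0\le z\le T}\Big\|\int_0^zU(-z')\NN_N(U(z')f)\,dz'\Big\|\le C\|f\|^k .
\end{equation}
\end{corollary}

For $k\ge2$, the integral in \eqref{Picard} is, up to a constant and a unitary factor, the $k$-th derivative of the flow map at the origin. Thus \eqref{Picard} holds whenever the unmodulated flow is smooth. It is the standard \emph{necessary} condition for semilinear well-posedness \cite{Bo97,BT}. With white noise dispersion it becomes \emph{sufficient}, for large data and at critical regularity.

The next result shows that the exponent $\frac1{2H}$ is exact. Consider the random form
\[
A_N(f_0,\dots,f_k)=\int_0^1\jb{F_N(W_t;f_1,\dots,f_k),f_0}\,dt
\]
and, for $j=0,1$, the condition
\begin{equation}\tag*{(P)$_j$}
\sup_N\E\sup_{\|f_j\|\le1}|A_N(f_0,\dots,f_k)|^2\le C\prod_{i\ne j}\|f_i\|^2 .
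\end{equation}
Condition (P)$_0$ says that the first Picard iterate of \eqref{EQ} is bounded in mean square. Condition (P)$_1$ says the same of its transpose.

\begin{theorem}\label{THM:nec}
Assume \textup{(A1), (A2)} and $W=W^H$. Then \textup{(B)$_{1/(2H)}$} holds if and only if both \textup{(P)$_0$} and \textup{(P)$_1$} hold.
\end{theorem}

The two conditions coincide for a Hamiltonian equation in its symplectic space, such as NLS in $L^2$. In that case $\jb{\NN(f_1,\dots,f_k),\mathcal Jf_0}$ is fully symmetric, for a unitary $\mathcal J$ commuting with $U$ and $P_N$. In general, (P)$_0$ alone does not imply well-posedness; see Remark~\ref{REM:transpose}.

\begin{example}\label{EX}\leavevmode
\begin{enumerate}
\item \emph{The periodic BO equation.} Let $\LL=\mathcal H\partial_x^2$ and $\NN(u)=\partial_x(u^2)$, and let $X=H^s_0(\T)$ consist of real functions of mean zero. Then (B)$_{1/(2H)}$ holds if and only if
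\[
H\le\tfrac12\quad\text{and}\quad s\ge-\tfrac1{4H},
\]
and otherwise (P)$_0$ fails. Both endpoints are new compared with \cite{CGLLO,R2}. With white noise dispersion, BO is therefore globally well-posed in $L^2_0$ and locally well-posed in $H^{-1/2}_0$. The unmodulated equation is ill-posed in $H^{-1/2}$ \cite{GKT}. Its flow is analytic in $L^2_0$ \cite{Mo}, so the range $H\le\frac12$ in Corollary~\ref{COR}(ii) is optimal.
\item \emph{Critical periodic NLS.} The estimates of \cite{HTT,Wa} fall under Corollary~\ref{COR}(i). For example, the quintic equation is locally well-posed in $H^1(\T^3)$ for every $H\in(0,1)$, whereas \cite[Theorem 1.10]{R1} gives $H<\frac12$.
\item \emph{Other equations with smooth flows.} For $H\le\frac12$, Corollary~\ref{COR}(ii) gives local well-posedness of the derivative NLS equation in $H^{1/2}(\R)$, from \cite{Ta}. It also gives global well-posedness of the KP-II equation in $L^2(\R^2)$, from \cite{Bo93}. No gauge transform is needed for the modulated equation.
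\end{enumerate}
\end{example}

\begin{remark}
Robert's theorem is pathwise, and it allows non-polynomial nonlinearities and all paths with bounded local time. Theorem~\ref{THM:main} does not contain those cases, and its exceptional null set may depend on $u_0$. Some restriction on $W$ is unavoidable: for $H>\frac12$ the path $W^H$ has a continuous local time, and yet (P)$_0$ fails for BO. Theorem~\ref{THM:nec} concerns Picard iterates. When (B)$_{1/(2H)}$ fails, it does not exclude well-posedness by non-perturbative methods.
\end{remark}

\begin{remark}
Our bound on the first Picard term has time exponent $\kappa<\frac12$, so Young integration does not apply. We use higher order expansions instead, following ideas from rough path theory \cite{Da,Ba}, with conditional moments as in \cite{FHL}. A second order expansion was used for the unmodulated KdV equation in \cite{Gu}. The main new step is Proposition~\ref{PROP}, which bounds all Picard terms under (B)$_{1/(2H)}$. It combines Berman's local nondeterminism \cite{Be} with a decoupling of very short time increments.
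\end{remark}

\noindent\textbf{Structure of the paper.} Section~\ref{S2} contains product estimates. Section~\ref{S3} deduces Theorem~\ref{THM:main} from Proposition~\ref{PROP}, which is proved in Section~\ref{S4}. Section~\ref{S5} proves the remaining statements.

\section{Preliminaries}\label{S2}

\subsection{Notations}
Unless stated otherwise, $b=\frac1{2H}>\frac12$. We fix $\beta\in(\frac12,b)$ and put $\eps=H(b-\beta)$. The closed ball of radius $R$ in $X$ is $B_R$. The norm of $H^\alpha(\R;X)$ is $\|\cdot\|_\alpha$, and $X$ is complexified when Fourier transforms are taken. For a finite measure $\mu$ on $\R$, put
\[
|\mu|_\alpha=\sup_\omega\jb\omega^\alpha|\widehat\mu(\omega)|,\qquad(\mu\star\Lambda)(z)=\int\Lambda(z+y)\,d\mu(y).
\]
Implicit constants never depend on $N$.

\subsection{Properties associated with the noise}
We use the Mandelbrot--Van Ness representation of $W^H$ by a two-sided Brownian motion $B$, with its augmented filtration $(\F_t)$. Write $\|Y\|_{p,s}=\E[\|Y\|^p\mid\F_s]^{1/p}$. For fixed $s$,
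\begin{equation}\label{MVN}
W_{s+t}=\bar w(t)+Z_t,\qquad Z_t=c\int_0^t(t-x)^{H-\frac12}\,dB_{s+x},
\end{equation}
where $\bar w$ is continuous and $\F_s$-measurable. The process $Z$ is independent of $\F_s$ and self-similar of index $H$. For $t'<t$ we have $\operatorname{Var}(Z_t-Z_{t'})\les(t-t')^{2H}$, and the conditional variance of $Z_t$ given $\F_{s+t'}$ is a constant times $(t-t')^{2H}$.

Let $\mathsf g_\tau$, $\tau\le1$, be Gaussian densities with arbitrary means and with variances comparable to $\tau^{2H}$. Since $2bH=1$,
\begin{equation}\label{heat}
|\mathsf g_\tau|_{2b}\les\tau^{-1},\qquad|\mathsf g_\tau|_{b+\beta}\les\tau^{-1}\tau^\eps ,
\end{equation}
and the same holds for $\tau^H\mathsf g_\tau'$. For $\vartheta\le1$, the Fourier transform of $\mu=\int_0^\vartheta\mathsf g_\tau\,d\tau$ is $O(\min(\vartheta,|\omega|^{-2b}))$. Hence
\begin{equation}\label{resolvent}
|\mu|_{2b}\les1,\qquad|\mu|_{b+\beta}\les\vartheta^\eps .
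\end{equation}

\subsection{Function spaces}
A \emph{form} is a function $\Lambda(z)$ whose values are bounded multilinear forms on $X$. Freezing all its arguments but one gives an $X$-valued function of $z$. Let $\|\Lambda\|_\alpha$ be the supremum of the $H^\alpha$ norm of this function, over the choice of the free slot and of unit vectors in the other slots. A sequence of forms \emph{converges strongly} if these norms are bounded and each such $X$-valued function converges in $H^\alpha$.

We identify $F_N$ with the form $\jb{F_N(z;f_1,\dots,f_k),f_0}$. It satisfies
\begin{equation}\label{equiv}
F_N(z+z_0;f_0,\dots,f_k)=F_N(z;U(z_0)f_0,\dots,U(z_0)f_k).
\end{equation}

\begin{lemma}\label{LEM:prod}
Let $\frac12<\beta\le b$.

\textup{(i)} If $A(z)$ is operator valued and $[A]_\alpha=\sup_{\|x\|\le1}\|A(\cdot)x\|_\alpha$, then
\[
\|A\psi\|_b\les[A]_b\|\psi\|_\beta+[A]_\beta\|\psi\|_b .
\]

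\textup{(ii)} For any form $\Lambda$,
\[
\Big|\int\Lambda(z;\psi_1(z),\dots,\psi_m(z))\,dz\Big|\les\|\Lambda\|_{-b}\sum_j\|\psi_j\|_b\prod_{i\ne j}\|\psi_i\|_\beta .
\]
\end{lemma}

\begin{proof}
We use $\|\widehat\psi\|_{L^1}\les\|\psi\|_\beta$ throughout.

(i) For dyadic $\lambda$, let $\psi_\lambda$ be the part of $\psi$ with $\lambda\le\jb\omega<2\lambda$. Split $A=A_{\le\lambda}+A_{>\lambda}$ according to whether $\jb\omega\le\lambda$. For $\jb\omega<2\lambda$ we have $\|e^{i\omega z}A_{>\lambda}x\|_b\les[A]_b\|x\|$. Fourier inversion in $\psi_\lambda$ then gives $\sum_\lambda\|A_{>\lambda}\psi_\lambda\|_b\les[A]_b\|\psi\|_\beta$.

Next, $\sup_z\|A_{\le\lambda}(z)\|_{X\to X}\les[A]_\beta$. So $A_{\le\lambda}\psi_\lambda$ has frequencies $O(\lambda)$ and $L^2$ norm $O([A]_\beta\|\psi_\lambda\|_0)$. Since $b>0$, the sum of these terms has $H^b$ norm $O([A]_\beta\|\psi\|_b)$.

(ii) Expand each $\psi_i$ in frequencies $\omega_i$, and consider the region where $|\omega_j|$ is largest. Fix $\omega_i$ for $i\ne j$. The integral in $\omega_j$ is the pairing of $\Lambda$, with its other arguments frozen at $\widehat\psi_i(\omega_i)$, against $e^{iz\sum_{i\ne j}\omega_i}$ times the part of $\psi_j$ with frequencies above $\max_{i\ne j}|\omega_i|$. This last function has $H^b$ norm $O(\|\psi_j\|_b)$. Now integrate in the other frequencies.
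\end{proof}

We write $\Lambda\circ G$ for the form obtained by inserting the output (slot $0$) of $G(z)$ into one slot of $\Lambda(z)$. The choice of that slot will not matter. If $\Lambda_0$ is independent of $z$ and has norm at most one, then clearly $\|\Lambda_0\circ G\|_\alpha\le\|G\|_\alpha$.

\begin{lemma}\label{LEM:contr}
We have
\begin{align}
\|\Lambda\circ G\|_b&\les\|\Lambda\|_b\|G\|_\beta+\|\Lambda\|_\beta\|G\|_b,\label{c1}\\
\|\Lambda\circ G\|_\beta&\les\|\Lambda\|_\beta\|G\|_\beta,\label{c2}\\
\|\mu\star(\Lambda\circ G)\|_b&\les\big(|\mu|_{2b}\|\Lambda\|_\beta+|\mu|_{b+\beta}\|\Lambda\|_b\big)\|G\|_{-b},\label{c3}\\
\|\mu\star(\Lambda\circ G)\|_\beta&\les|\mu|_{b+\beta}\|\Lambda\|_b\|G\|_{-b}.\label{c4}
\end{align}
These operations preserve strong convergence.
\end{lemma}

\begin{proof}
Freeze all slots of $\Lambda\circ G$ but one. The result is $A(z)\psi(z)$, where $A$ comes from the factor that contains the free slot and $\psi$ comes from the other factor. So Lemma~\ref{LEM:prod}(i) gives \eqref{c1} and \eqref{c2}.

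If we test against $\psi'$ in the free slot, then
\[
\Big|\int\jb{A\psi,\psi'}\,dz\Big|\les\|G\|_{-b}\big(\|\Lambda\|_\beta\|\psi'\|_b+\|\Lambda\|_b\|\psi'\|_\beta\big).
\]
This follows from Lemma~\ref{LEM:prod}(ii) when the free slot belongs to $G$, and from Lemma~\ref{LEM:prod}(i) applied to $A^*\psi'$ when it belongs to $\Lambda$. Duality gives \eqref{c3} and \eqref{c4}.

For strongly convergent sequences, multiplication by $A_N$ is uniformly bounded between the relevant Sobolev spaces. It converges on finite sums of functions $\phi(z)x$ with $\phi\in C_c^\infty$, and these are dense. Since $\psi_N$ converges in norm, so does $A_N\psi_N$.
\end{proof}

\begin{lemma}\label{LEM:B}
Let $b>\frac12$. Then \textup{(B)$_b$} holds if and only if $\sup_N\|\chi F_N\|_{-b}<\infty$ for every $\chi\in C_c^\infty$. In this case $\chi F_N$ converges strongly.
\end{lemma}

\begin{proof}
Write (B)$_b$ in dual form. One implication follows by taking all functions but one to be free solutions, cut off in time. The other is Lemma~\ref{LEM:prod}(ii).

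If the frozen arguments lie in $P_{N_0}X$, the resulting functions satisfy $G_N=P_NG_M$ for $M\ge N\ge N_0$. They form a bounded sequence in $H^{-b}(\R;X)$ with orthogonal increments, so they converge. General arguments follow by density.
\end{proof}

\section{Well-posedness for general models: proof of Theorem~\ref{THM:main}}\label{S3}

Replace $F_N$ by $\chi F_N$, where $\chi=1$ on a large interval. This changes nothing until $W$ leaves the interval. It therefore suffices to prove the theorem for the cut-off equations and to patch the solutions. For the probability bound in (i), note also that $\PP(\sup_{[0,h]}|W^H|\ge1)\les_ph^p$.

Apart from the proof of (iv), we use only the following property, which Lemma~\ref{LEM:B} provides.

\smallskip\noindent\textbf{(F)} Each $F_N$ is a $k$-linear map on $X$ that is bounded uniformly in $z$, continuous in $z$ for fixed arguments, and compactly supported in $z$. The sequence $F_N$ converges strongly for $\|\cdot\|_{-b}$.

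\begin{proposition}\label{PROP}
Assume \textup{(A0)$_H$} and \textup{(F)}. For $j\ge1$, $p<\infty$, $0\le t-s\le1$ and $\F_s$-measurable $f$,
\begin{equation}\label{moment}
\|V^{j,N}_{s,t}(f)\|_{p,s}\le C_{j,p}\,|t-s|^{j\kappa}\,\|F_N\|_{-b}^j\,\|f\|^{1+j(k-1)}.
\end{equation}
Moreover, $V^{j,N}_{s,t}(f)$ converges in probability as $N\to\infty$.
\end{proposition}

We assume this proposition for the rest of the section. Each $V^{j,N}_{s,t}$ is a homogeneous polynomial. By polarization, \eqref{moment} extends to the associated symmetric multilinear map, with $\F_s$-measurable arguments.

Let $\Phi_{s,t}$ be the local flow of \eqref{ODE}. Put $\RR_{s,t}=\Phi_{s,t}-\Gamma^N_{s,t}$ and $\nu=(J+1)\kappa$, so that $1<\nu<J+1$. For $\F_s$-measurable $f,f'\in B_R$, let $\mathcal A_{s,t}$ be the event that the solutions starting from $f$ and $f'$ at time $s$ both stay in $B_R$ on $[s,t]$.

\begin{lemma}\label{LEM:rem}
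There are $h_0,C>0$, depending on $R$ and $p$ but not on $N$, such that for $0\le t-s\le h_0$,
\[
\big\|\ind_{\mathcal A_{s,t}}\big(\RR_{s,t}(f)-\RR_{s,t}(f')\big)\big\|_{p,s}\le C|t-s|^\nu\|f-f'\| .
\]
\end{lemma}

\begin{proof}
We run the argument twice: first with $f'=0$, for all $p$, and then in general. Let $\omega(h)$ be the best constant that can replace $C|t-s|^\nu$ when $t-s=h$. Write $\Delta$ for the difference between the values at $f$ and at $f'$.

Let $r$ be the midpoint of $[s,t]$. Put $x=\Phi_{s,r}(f)$, $\tilde x=\Gamma^N_{s,r}(f)$ and $Q=\Gamma^N_{r,t}-\mathrm{Id}$, and define $x',\tilde x'$ likewise from $f'$. Then
\begin{equation}\label{split}
\RR_{s,t}(f)=\RR_{r,t}(x)+\RR_{s,r}(f)+\big[Q(x)-Q(\tilde x)\big]+\big[\Gamma^N_{r,t}\Gamma^N_{s,r}f-\Gamma^N_{s,t}f\big].
\end{equation}
We estimate $\Delta$ of each term in the norm $\|\cdot\|_{p,s}$, on the event $\mathcal A_{s,t}$ and in units of $\|f-f'\|$.

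The second term contributes at most $\omega(h/2)$. Since $\Delta x=\Delta\tilde x+\Delta\RR_{s,r}$, conditioning on $\F_r$ shows that the first contributes at most $\omega(h/2)(1+Ch^\kappa+\omega(h/2))$.

For the fourth term, replace $F_N$ by $\lambda F_N$ and expand the flow property in powers of $\lambda$. This shows that the term is a finite sum of multilinear expressions $V^{j}_{r,t}(V^{j_1}_{s,r}(f),V^{j_2}_{s,r}(f),\dots)$ with $j+\sum j_i\ge J+1$. Conditioning on $\F_r$, then using \eqref{moment} and H\"older's inequality, we find a contribution $O(h^\nu)$.

For the third term, let $\mathcal G=\{\tilde x,\tilde x'\in B_{R+1}\}$. By \eqref{moment}, $\PP(\mathcal G^c\mid\F_s)\les_qh^q$ for every $q$. On $\mathcal G\cap\mathcal A_{s,r}$, the mean value theorem and \eqref{moment} give
\[
\|\Delta[Q(x)-Q(\tilde x)]\|_{p,r}\les h^\kappa\big(\|\Delta\RR_{s,r}\|+\|\RR_{s,r}(f')\|\,\|\Delta\tilde x\|\big).
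\]
The last product vanishes if $f'=0$. In general it contributes $O(h^\nu)$, by H\"older's inequality and the first run with exponent $2p$.

On $\mathcal G^c\cap\mathcal A_{s,r}$ we bound $\Delta Q(x)$ and $\Delta Q(\tilde x)$ separately. For some fixed $d$ this gives
\[
Ch^\kappa\big(\|\Delta\RR_{s,r}\|+(1+\|\tilde x\|+\|\tilde x'\|)^d\|\Delta\tilde x\|\big).
\]
Here the last product contributes $O(h^\nu)$, because $\mathcal G^c$ is so unlikely.

Altogether,
\[
\omega(h)\le\omega(h/2)\big(2+Ch^\kappa+\omega(h/2)\big)+Ch^\nu .
\]
Since $2^{1-\nu}<1$, we can choose $C_1$ and then $h_0$, independently of $N$, such that $\omega(h/2)\le C_1(h/2)^\nu$ implies $\omega(h)\le C_1h^\nu$ for $h\le h_0$. For fixed $N$, the convergent Picard series gives $\omega(h)\le C_Nh^{J+1}$ for small $h$. This starts the induction.
\end{proof}

\begin{lemma}\label{LEM:lip}
Let $\eta_t=\Phi_{s,t}(f)-\Phi_{s,t}(f')$, and let $\sigma$ be the supremum of the times $t\le T$ for which $\mathcal A_{s,t}$ holds. Then the H\"older seminorm of $\eta$ satisfies
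\[
\big\|[\eta]_{C^{\kappa/2}([s,\sigma])}\big\|_{p,s}\le C_{p,R,T}\|f-f'\| .
\]
\end{lemma}

\begin{proof}
For $0\le t'-t\le h_0$, Lemma~\ref{LEM:rem} and \eqref{moment} give
\[
\|\ind_{\mathcal A_{s,t'}}(\eta_{t'}-\eta_t)\|_{p,t}\les|t'-t|^\kappa\,\ind_{\mathcal A_{s,t}}\|\eta_t\| .
\]
By iteration, $\|\ind_{\mathcal A_{s,t}}\eta_t\|_{p,s}\les\|f-f'\|$. So the left side above, measured in $\|\cdot\|_{p,s}$, is $O(|t'-t|^\kappa\|f-f'\|)$. Now apply Kolmogorov's dyadic chaining with $p$ large. Two dyadic points of $[s,\sigma]$ are joined by dyadic intervals lying between them, and on these the indicator equals one.
\end{proof}

With $f'=0$, this lemma bounds the modulus of continuity of a single solution. In particular, a solution starting in $B_{R-1}$ leaves $B_R$ within time $h$ with conditional probability $O(h^p)$, for every $p$.

\begin{lemma}\label{LEM:comp}
Given $R,T$ and $\epsilon\in(0,\frac12)$, there are $\delta>0$ and $m_0$ such that the following holds for $m\ge m_0$ and all $N$. Let $t_i=iT/m$, and let $x_i$ be $\F_{t_i}$-measurable with $x_0=u_0\in B_{R-1}$. Let $\ell$ be the first index with $x_\ell\notin B_{R-1}$, or $\ell=m$ if there is none. Put
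\[
\mathcal D=\sum_{i+1<\ell}\|x_{i+1}-\Gamma^N_{t_i,t_{i+1}}(x_i)\| .
\]
Outside an event of probability at most $\epsilon$, the inequality $\mathcal D\le\delta$ implies that $v^N$ exists on $[0,t_\ell]$ and that $\|v^N_t-x_i\|\le\epsilon$ for $t\in[t_i,t_{i+1}]$, $i<\ell$.
\end{lemma}

\begin{proof}
For $i<\ell$ put $y^i_t=\Phi_{t_i,t}(x_i)$. By Lemmas~\ref{LEM:rem} and~\ref{LEM:lip}, and since $\nu>1$, the following holds with probability tending to one as $m\to\infty$, uniformly in $N$ and $(x_i)$:
\[
\max_{i<\ell}\sup_{[t_i,t_{i+1}]}\|y^i-x_i\|\le\frac\epsilon2,\qquad\sum_{i<\ell}\|y^i_{t_{i+1}}-\Gamma^N_{t_i,t_{i+1}}(x_i)\|\le\delta .
\]

Suppose that $i+1<\ell$ and that $y^i$ stays in $B_R$ on $[t_i,t_{i+1}]$. Put $e_i=\|y^i_{t_{i+1}}-x_{i+1}\|$. Let $Z_i$ be the supremum of $\|y^i-y^{i+1}\|$ from $t_{i+1}$ until time $T$, or until one of the two leaves $B_R$. In all other cases put $e_i=Z_i=0$.

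By Lemma~\ref{LEM:lip}, $\E[Z_i\mid\F_{t_{i+1}}]\le Ce_i$. So the sum of $Z_i$ over the indices with $e_0+\dots+e_i\le2\delta$ has expectation at most $2C\delta$. Choose $\delta$ small and then $m_0$ large. Outside an event of probability $\epsilon$, the inequality $\mathcal D\le\delta$ then implies the two bounds displayed above and $\sum_iZ_i\le\epsilon/2$.

As long as no $y^i$ has left $B_R$, telescoping gives $\|y^i_t-x_l\|\le\epsilon$ for $i\le l<\ell$ and $t\in[t_l,t_{l+1}]$. By continuity, no $y^i$ leaves $B_R$ before $t_\ell$. Finally, $y^0=v^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}, assuming Proposition~\ref{PROP}]\leavevmode

\emph{Step 1: the Cauchy property.} Apply Lemma~\ref{LEM:comp} to the scheme $x_{i+1}=\Gamma_{t_i,t_{i+1}}(x_i)$, which does not depend on $N$. For fixed $m$, $\mathcal D\to0$ in probability as $N\to\infty$. For large $m$, \eqref{moment} shows that with high probability all the steps $\|x_{i+1}-x_i\|$, $i<\ell$, are at most $\epsilon$. So either $t_\ell=T$, or $v^N$ has left $B_{R-2}$ by time $t_\ell$.

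Let $\sigma^N_R$ be the exit time of $v^N$ from $B_R$. Comparing $v^N$ and $v^M$ with the same scheme, we obtain, for all $R$ and $T$,
\begin{equation}\label{Cauchy}
\sup_{t\le T\wedge\sigma_R^N}\|v^N_t-v^M_t\|\longrightarrow0\quad\text{in probability as }N,M\to\infty .
\end{equation}

\emph{Step 2: the limit.} Choose a subsequence $N_l$ such that almost surely, for every integer $R=T$, the supremum in \eqref{Cauchy} with $(N,M)=(N_l,N_{l+1})$ is at most $2^{-l}$ for large $l$. Put $T^*=\sup_R\limsup_l\sigma^{N_l}_R$. If $t<T^*$, then for some $R$ infinitely many $v^{N_l}$ stay in $B_R$ on $[0,t]$. By induction all later ones stay in $B_{R+1}$, and they converge uniformly on $[0,t]$. The limit $v$ is continuous and adapted on $[0,T^*)$.

Suppose that $T^*<T$ and that $v$ stays in $B_R$. By Lemma~\ref{LEM:lip} and Fatou's lemma, along a further random subsequence the H\"older seminorms of $v^{N_l}$ on $[0,T\wedge\sigma_{R+2}^{N_l}]$ are bounded. These solutions stay in $B_{R+1}$ up to times tending to $T^*$. Hence they stay in $B_{R+2}$ for a fixed time beyond $T^*$, which is a contradiction. This proves the blow-up alternative.

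Lemma~\ref{LEM:lip} and Fatou's lemma also give the probability bound in (i), and hence $T^*>0$, as well as (iii). The first assertion of (ii) follows from \eqref{Cauchy}. Under (A3) each $\|v^N_t\|$ is constant, which gives (iv).

\emph{Step 3: existence and uniqueness.} By Proposition~\ref{PROP}, $\Gamma^N_{s,t}(v_s^N)\to\Gamma_{s,t}(v_s)$ in probability on $\{s<T^*\}$. Passing to the limit in Lemma~\ref{LEM:rem}, we see that the sum in Definition~\ref{DEF}, restricted to $\{T<\sigma_R\}$, has expectation $O(m^{1-\nu})$. So $u=U(W_t)v$ is a solution.

Let $U(W_t)\tilde v$ be another solution, up to time $\tau$. Apply Lemma~\ref{LEM:comp} with $x_i=\tilde v_{t_i}\ind_{t_i<\tau}$, taking first $m$ and then $N$ large. It shows that $v^N\to\tilde v$ uniformly on $[0,T]$, in probability on the event where $T<\tau$ and $\tilde v([0,T])\subset B_{R-1}$. Hence $\tau\le T^*$ and $\tilde v=v$.

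\emph{Step 4: the Duhamel formula.} For sequences $M_l,N_l\to\infty$, consider on $X\times X$ the systems
\[
\dot v=F_{M_l}(W_t;v,\dots,v),\qquad\dot y=F_{N_l}(W_t;v,\dots,v),
\]
with datum $(u_0,0)$. They satisfy (F), and so does the sequence obtained by interlacing them with the systems for which $M_l=N_l$. For the latter, $y=v^{N_l}-u_0$. By Steps 1 and 2, $y$ therefore converges to $v-u_0$ for every choice of the sequences.

Given $N_l$, choose $M_l$ so large that $y-\int_0^\cdot F_{N_l}(W_r;v_r,\dots,v_r)\,dr$ tends to zero in probability, uniformly on $[0,T\wedge\sigma_R]$. This is possible because each $F_{N_l}$ is bounded. We obtain \eqref{Duhamel}.
\end{proof}

\section{The Picard terms at the endpoint: proof of Proposition~\ref{PROP}}\label{S4}

A moment of a Picard term is an integral over ordered times $0=r_0<r_1<\dots<r_n<1$. By \eqref{heat}, each gap $\rho_i=r_i-r_{i-1}$ costs a factor $\rho_i^{-1}$, which just fails to be integrable. We handle this in two ways. Two consecutive small gaps give a gain, by the tame estimates of Lemma~\ref{LEM:contr}. Over an isolated tiny gap, the increment of the noise is almost independent of the others, so it can be integrated by \eqref{resolvent} before absolute values are taken.

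Let $n\ge2$. Call $S\subset\{1,\dots,n\}$ \emph{sparse} if it contains no two consecutive integers. For such $S$, let $\pi(i)$ be the largest element of $\{0,\dots,i-1\}\setminus S$. Thus $\pi(i)=i-1$ for $i\in S$. Given $z_0\in\R$ and $y\in\R^n$, define $z_i=z_{\pi(i)}+y_i$ and
\begin{equation}\label{Theta}
\Theta_S(y)=\big(\Lambda_0\circ F(z_n)\circ\dots\circ F(z_1)\big)(f,\dots,f).
\end{equation}
Here $\Lambda_0$ is a constant form of norm at most one, $\|f\|\le1$, and each $F$ is inserted into some slot of the form on its left. The copies of $F$ may differ from each other, and each satisfies $\|F\|_{-b}\le1$.

\begin{lemma}\label{LEM:chain}
Suppose that $|\mu_i|_{2b}\le a_i$ and $|\mu_i|_{b+\beta}\le a_i\theta_i^\eps$, with $\theta_i\le1$. Then
\[
\Big|\int\Theta_S\,d\mu_1\cdots d\mu_n\Big|\les\min_{1\le i<n}(\theta_i+\theta_{i+1})^\eps\prod_{i=1}^na_i .
\]
The integral converges when each copy of $F$ runs through a strongly convergent sequence.
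\end{lemma}

\begin{proof}
We may take all $a_i=1$. For $j\in\{0,\dots,n\}\setminus S$, let $\Xi_j(z_j)$ be the form obtained by contracting the factors of index greater than $j$ and integrating in $y_{j+1},\dots,y_n$. With $\Xi_n=\Lambda_0$,
\[
\Xi_j=\begin{cases}\mu_{j+1}\star(\Xi_{j+1}\circ F),&j+1\notin S,\\[2pt]
\big[\mu_{j+2}\star(\Xi_{j+2}\circ F)\big]\circ\big[\mu_{j+1}\star F\big],&j+1\in S.\end{cases}
\]
If $j+1=n\in S$, the first bracket is replaced by $\Lambda_0$. We have $\|\mu_i\star F\|_b\le1$ and $\|\mu_i\star F\|_\beta\le\theta_i^\eps$. Downward induction with Lemma~\ref{LEM:contr} gives, for $j<n$,
\[
\|\Xi_j\|_b\les1,\qquad\|\Xi_j\|_\beta\les\theta_{j+1}^\eps .
\]

Now fix $i<n$. If $i\notin S$, then \eqref{c3} gives $\|\mu_i\star(\Xi_i\circ F)\|_b\les\theta_{i+1}^\eps+\theta_i^\eps$. If $i\in S$, then \eqref{c1} and \eqref{c4} give $\|\Xi_{i-1}\|_b\les\theta_i^\eps+\theta_{i+1}^\eps$. Every subsequent step is bounded linearly in the norm $\|\cdot\|_b$, so the gain passes to $\Xi_0$.

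The integral equals $\Xi_0(z_0)(f,\dots,f)$, which is $O(\|\Xi_0\|_b)$ by Sobolev embedding. The convergence follows from Lemma~\ref{LEM:contr}.
\end{proof}

Next we divide the time simplex. Put $K=12/H$. For sparse $S$ define
\[
\tau_i=r_i-r_{\pi(i)},\qquad g_S=\min_{i\notin S}\tau_i,\qquad\vartheta_S=(g_S/4)^K .
\]
Call $S$ \emph{admissible} for $r$ if $\rho_i<\vartheta_S$ for all $i\in S$. In that case
\begin{equation}\label{gaps}
\rho_j\ge\tau_j/2>\vartheta_S\qquad(j\notin S).
\end{equation}
So an admissible set consists of all the gaps below some threshold, and admissible sets are nested. The empty set is admissible. Let $S(r)$ be the largest admissible set.

\begin{lemma}\label{LEM:part}
For each sparse $S$ there is a set $\Omega_S$ such that
\[
\{r:S(r)=S\}=\big\{(r_j)_{j\notin S}\in\Omega_S,\ \ 0<\rho_i<\vartheta_S\ (i\in S),\ \ r_n<1\big\}.
\]
Put $\theta_i=\tau_i$ for $i\notin S$ and $\theta_i=\vartheta_S$ for $i\in S$. Then, on this set,
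\[
\min_{i<n}(\theta_i+\theta_{i+1})\les g_S^{\,\eta},\qquad\eta=K^{-n}.
\]
\end{lemma}

\begin{proof}
Let $S$ be admissible, and let $S'\supset S$ be sparse. The number $g_{S'}$ is at least $g_S$ and depends only on $(r_j)_{j\notin S}$. So the inequalities $\rho_i<\vartheta_{S'}$ hold automatically for $i\in S$. For $i\in S'\setminus S$ they involve only $(r_j)_{j\notin S}$, because $i-1\notin S$. Whether $S$ is maximal therefore depends only on these times. This proves the first claim.

Put $t_0=g_S$ and $t_{l+1}=4t_l^{1/K}$. This sequence is increasing, and $t_l\le16g_S^{K^{-l}}$. For some $l\le n$, no gap lies in $(t_l,t_{l+1}]$. The set $S'=\{i:\rho_i\le t_l\}$ strictly contains $S$, since it contains an index that attains $g_S$.

If $S'$ were sparse, then $g_{S'}>t_{l+1}$ and so $\vartheta_{S'}>t_l$. Then $S'$ would be admissible, contradicting maximality. Hence two consecutive gaps are at most $16g_S^\eta$. The second claim follows from \eqref{gaps} and $\vartheta_S\le g_S$.
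\end{proof}

\begin{lemma}\label{LEM:cov}
Let $S$ be admissible, and let $\mathsf C$ be the covariance matrix of the variables $\tau_i^{-H}(Z_{r_i}-Z_{r_{\pi(i)}})$, $1\le i\le n$. Then $c\,\mathrm{Id}\le\mathsf C\le c^{-1}\mathrm{Id}$, with $c=c(n,H)>0$. Moreover, for some $\delta=\delta(H)>0$,
\[
|\mathsf C_{ij}|\les\rho_i^\delta\qquad(i\in S,\ j\ne i).
\]
\end{lemma}

\begin{proof}
The entries of $\mathsf C$ are bounded. By \eqref{gaps}, the conditional variance of each variable given the preceding ones is at least $c(\rho_i/\tau_i)^{2H}\gtrsim1$. So $\det\mathsf C\gtrsim1$, which proves the first claim.

Let $\mathsf k_j(x)=(r_j-x)_+^{H-1/2}-(r_{\pi(j)}-x)_+^{H-1/2}$ be the kernel of the $j$-th increment, so that $\|\mathsf k_j\|_{L^2}\les\tau_j^H$. Fix $i\in S$, and put $\rho=\rho_i$, $g=g_S$ and $I=[r_{i-1}-\sqrt\rho,r_i]$. To the right of $I$ the kernel $\mathsf k_i$ vanishes. To the left, $|\mathsf k_i(x)|\les\rho\,(r_{i-1}-x)^{H-3/2}$. Therefore
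\[
\|\mathsf k_i\|_{L^2(I^c)}\les\rho^H\rho^{(1-H)/2}.
\]
We claim that
\[
\|\mathsf k_j\|_{L^2(I)}\les\tau_j^Hg^{-3/2}\rho^{H/4}\qquad(j\ne i).
\]
If $j\notin S$, this follows from $\|\mathsf k_j\|_{L^2(I)}\les|I|^{\min(H,1/2)}$ and $\tau_j\ge g$. If $j\in S$, then $|r_{j-1}-r_{i-1}|\ge g$, while $\rho_j\le g/4$ and $\sqrt\rho\le g/4$. So $\mathsf k_j=0$ on $I$ if $j<i$, and $|\mathsf k_j|\les\tau_jg^{H-3/2}$ on $I$ if $j>i$. This proves the claim.

Since $g\ge\rho^{1/K}$, the Cauchy--Schwarz inequality on $I$ and on $I^c$ gives $|\mathsf C_{ij}|\les\rho^{(1-H)/2}+\rho^{H/8}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP}]\leavevmode

\emph{Step 1: reduction.} Condition on $\F_s$ and use \eqref{MVN}, so that $f$ and $\bar w$ are fixed. Let $h=t-s$. By self-similarity, we can rescale time to $[0,1]$. This replaces $F_N(z)$ by $hF_N(h^Hz)$, and $\bar w$ by another continuous function. From $\jb{h^H\omega}\ge h^H\jb\omega$ we get
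\[
\|hF_N(h^H\cdot)\|_{-b}\le h^{1-\frac H2-Hb}\|F_N\|_{-b}=h^\kappa\|F_N\|_{-b}.
\]
By homogeneity, it suffices to prove \eqref{moment} when $h=1$, $\|F_N\|_{-b}\le1$ and $\|f\|\le1$, uniformly in $\bar w$. We may also take $p$ to be an even integer.

The term $V^{j,N}$ is a finite sum of integrals indexed by trees with $j$ vertices, in which each vertex carries an earlier time than its parent. Expand $\|V^{j,N}\|^p$ and order all $n=pj$ times. Its expectation becomes a finite sum of integrals
\begin{equation}\label{I}
\int_{0<r_1<\dots<r_n<1}\E\big[(\Lambda_0\circ F(z_n)\circ\dots\circ F(z_1))(f,\dots,f)\big]\,dr,
\end{equation}
where $z_i=\bar w(r_i)+Z_{r_i}$ and $\Lambda_0$ is a product of $p/2$ scalar products.

Restrict \eqref{I} to $\{S(r)=S\}$. The integrand is then $\E\,\Theta_S(Y)$, where $Y_i=z_i-z_{\pi(i)}$ and $z_0=\bar w(0)$. We use $(\tau_i)$ as variables of integration; the Jacobian is one.

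\emph{Step 2: decoupling.} For $D\subset S$, let $\mathsf C^D$ be $\mathsf C$ with the off-diagonal entries of the rows and columns in $D$ set to zero. Let $Y^D$ be the Gaussian vector with the same mean as $Y$ and with normalized covariance $\mathsf C^D$. Put $E^D=\E\,\Theta_S(Y^D)$. By inclusion and exclusion,
\[
\E\,\Theta_S(Y)=\sum_{D\subset S}E_D,\qquad E_D=\sum_{D'\subset S\setminus D}(-1)^{|D'|}E^{D\cup D'} .
\]

Fix $D$, the times $(r_j)_{j\notin S}$, and the gaps $(\rho_i)_{i\in S\setminus D}$. In every term of $E_D$, the variables with indices $i\in D$ are independent of each other and of the rest. The law of the $i$-th one depends only on $\rho_i$, and the joint law of the rest does not depend on $(\rho_i)_{i\in D}$.

By Lemma~\ref{LEM:part}, each $\rho_i$ with $i\in D$ ranges over a fixed interval $(0,\vartheta)$ with $\vartheta\le\vartheta_S$. We can therefore integrate in these gaps first. This replaces the law of the $i$-th variable by a measure $\mu_i$ that satisfies \eqref{resolvent}.

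The matrices $\mathsf C^{D\cup D'}$ and their convex combinations are bounded below by $c\,\mathrm{Id}$. The remaining Gaussian vector is thus the sum of two independent vectors, one of which has independent components of variance $\frac c2\tau_i^{2H}$. Conditioning on the other, we obtain an average of product measures whose factors satisfy \eqref{heat}. For $D=S$, Lemmas~\ref{LEM:chain} and~\ref{LEM:part} now give
\begin{equation}\label{full}
\Big|\int E_S\prod_{i\in S}d\rho_i\Big|\les g_S^{\eta\eps}\prod_{j\notin S}\tau_j^{-1}.
\end{equation}

If $D\ne S$, choose $i_0\in S\setminus D$ for which $\rho_{i_0}$ is smallest. Group $E_D$ into differences $E^{D\cup D'}-E^{D\cup D'\cup\{i_0\}}$. Interpolate linearly between the two covariance matrices. By the Gaussian interpolation formula, the difference is an average over the interpolating Gaussian vectors of
\[
\sum_{j\notin D\cup D'\cup\{i_0\}}\mathsf C_{i_0j}\,(\tau_{i_0}^H\partial_{i_0})(\tau_j^H\partial_j)\Theta_S .
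\]
The two derivatives fall on the independent Gaussian densities, and \eqref{heat} still holds for the differentiated densities. With Lemma~\ref{LEM:cov} we obtain
\begin{equation}\label{partial}
\Big|\int E_D\prod_{i\in D}d\rho_i\Big|\les g_S^{\eta\eps}\Big(\min_{i\in S\setminus D}\tau_i\Big)^\delta\prod_{j\notin D}\tau_j^{-1}.
\end{equation}

Recall that $g_S=\min_{j\notin S}\tau_j$. A minimum is at most the geometric mean, so the right sides of \eqref{full} and \eqref{partial} are integrable over the unit cube. This bounds \eqref{I} and proves \eqref{moment}.

\emph{Step 3: convergence.} Expanding the square expresses $\E[\|V^{j,N}-V^{j,M}\|^2\mid\F_s]$ through integrals \eqref{I} in which each $F$ is $F_N$ or $F_M$. Step 2 writes each of these as a dominated integral of quantities covered by Lemma~\ref{LEM:chain}. So each converges as $N,M\to\infty$, to a limit that does not depend on which copies carry $N$ and which carry $M$. The limits cancel, and $V^{j,N}$ is Cauchy in probability.
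\end{proof}

\section{Sharpness and applications}\label{S5}

\subsection{Proof of Theorem~\ref{THM:nec}}
Freeze all the slots of $F_N$ but one at unit vectors, and call the resulting bounded continuous $X$-valued function $G$. By Lemma~\ref{LEM:B}, it suffices to compare, for each slot, uniform bounds on $\|\chi G\|_{-b}$ with uniform bounds on $\E\|\int_0^1G(W_t)\,dt\|^2$.

Assume the former. Take a smooth partition of unity $\sum_{l\in\mathbb Z}\chi(z-l)=1$, with $\chi$ supported in $[-1,1]$, and put $G_l=\chi(\cdot-l)G$. By \eqref{equiv}, $\|G_l\|_{-b}\les1$. Apply \eqref{moment} on $X\times\R$ to the linear field $(f,c)\mapsto(cG_l(z),0)$. It shows that $\int_0^1G_l(W_t)\,dt$ is bounded in every $L^p(\Omega)$. This integral vanishes unless $\sup_{[0,1]}|W|\ge|l|-1$, so H\"older's inequality allows us to sum over $l$. Hence
\begin{equation}\label{upper}
\E\Big\|\int_0^1G(W_t)\,dt\Big\|^p\les_p1 .
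\end{equation}

Conversely, assume the mean square bound. Put $\mathcal TG(z)=\int_0^1G(z+W_t)\,dt$. By \eqref{equiv}, $\sup_z\E\|\mathcal TG(z)\|^2\les1$. The operator $\mathcal T$ is the Fourier multiplier with symbol $\phi(\omega)=\int_0^1e^{i\omega W_t}dt$. With $\varsigma^2=\operatorname{Var}(W_t-W_{t'})=c|t-t'|^{2H}$,
\begin{equation}\label{q}
q(\omega):=\E|\phi(\omega)|^2=\int_0^1\!\!\int_0^1e^{-\omega^2\varsigma^2/2}\,dt\,dt'\sim\jb\omega^{-2b}.
\end{equation}
Gaussian integration by parts gives
\[
\big|\E\,W_tW_{t'}e^{i\omega(W_t-W_{t'})}\big|\les(1+\omega^2\varsigma^2)e^{-\omega^2\varsigma^2/2},
\]
so $\E|\phi'|^2\les q$. Differentiating \eqref{q} gives $|q'|\les q$.

For a test function $\psi$, define the Schwartz function $\Psi$ by $\widehat\Psi=\widehat\psi/q$. Then $\E\,\mathcal T^*\mathcal T\Psi=\psi$, and therefore
\begin{align*}
\Big|\int\jb{G,\psi}\,dz\Big|&=\Big|\E\int\jb{\mathcal TG,\mathcal T\Psi}\,dz\Big|\les\int\big(\E\|\mathcal T\Psi(z)\|^2\big)^{\frac12}dz\\
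&\les\big(\E\|\phi\,\widehat\psi/q\|_{H^1_\omega}^2\big)^{\frac12}\les\|\psi\|_b+\|z\psi\|_b .
\end{align*}
Replacing $\psi$ by $\chi\psi$ gives $\|\chi G\|_{-b}\les1$.\qed

\begin{remark}\label{REM:transpose}
Condition (P)$_1$ cannot be dropped. Take $k=1$, and let $X$ be the complex Hilbert space with orthonormal basis $e,e',e_1,e_2,\dots$. Let $U(z)$ fix $e$ and $e'$ and multiply $e_n$ by $e^{inz}$, and let $P_N$ remove the $e_n$ with $n>N$. Put
\[
\NN e=\sum_nn^{b-1}e_n,\qquad\NN e_n=n^be',\qquad\NN e'=0 .
\]
Then $\|\chi F_Nf\|_{-b}\les\|f\|$, so (P)$_0$ holds by \eqref{upper}.

For $u_0=e$, the $e'$ component of $v^N_t$ has real part
\[
\frac12\sum_{n\le N}n^{2b-1}\Big|\int_0^te^{inW_r}dr\Big|^2 .
\]
By \eqref{upper}, \eqref{q} and self-similarity, the $n$-th term has $L^1(\Omega)$ and $L^2(\Omega)$ norms comparable to $t/n$ once $n\ge t^{-H}$. By the Paley--Zygmund inequality, the series diverges with a probability that is bounded below independently of $t>0$.
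\end{remark}

\subsection{Proof of Corollary~\ref{COR}}
(i) Let $b>\frac12$. The hypotheses of \cite[Theorem 1.4]{R1} provide mixed space-time norms $\mathbf S^{\pm s}$ on $[0,1]$ such that $\|U(\cdot)f\|_{\mathbf S^{\pm s}}\les\|f\|_{H^{\pm s}}$ and
\[
\Big|\int_0^1\!\!\int\NN(u)\,\overline{u'}\,dx\,dz\Big|\les\|u'\|_{\mathbf S^{-s}}\qquad\text{whenever }\|u\|_{\mathbf S^s}\le1 .
\]
Write $u(z)=\int e^{i\omega z}U(z)\widehat\psi(\omega)\,d\omega$. Minkowski's inequality gives $\|u\|_{\mathbf S^{\pm s}}\les\|u\|_{X^{\pm s,b}}$. Polarization and duality then give (B)$_b$.

In the second alternative, (B)$_b$ follows from the pairing between $U^2$ and $V^2$, and from the embedding $H^b\subset U^2$ on bounded intervals; see \cite{KTV}. In both cases we may take $b=\frac1{2H}$.

(ii) By polarization, \eqref{Picard} bounds the multilinear maps $G_N(z)=\int_0^zF_N(z')\,dz'$ uniformly for $z\in[0,T]$. For $\chi$ supported in $(0,T)$, integrate by parts in
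\[
\int\chi(z)\,\jb{(\partial_zG_N)(z;\psi_1,\dots,\psi_k),\psi_0}\,dz .
\]
The result is $O(\prod_j\|\psi_j\|_1)$. This is (B)$_1$, which implies (B)$_{1/(2H)}$ for $H\le\frac12$.\qed

\subsection{Proofs of Example~\ref{EX}}
(1) In Fourier coordinates that are orthonormal for $H^s_0$, the form $F_N$ is a truncation of
\[
\sum_{n_0+n_1+n_2=0}M(n)\,e^{iz\Omega(n)}\prod_{j=0}^2\widehat f_j(n_j),\qquad|M(n)|\sim\frac{|n_0|^{1+s}}{|n_1|^s|n_2|^s}.
\]
Here all $n_j$ are non-zero, and $|\Omega|=\big|\sum_jn_j|n_j|\big|$ is twice the product of the two smallest $|n_j|$. When $\Omega$ and any one $n_j$ are fixed, only $O(1)$ triples remain. Since $\Omega$ is an integer,
\[
\Big\|\chi\sum_\Omega c_\Omega e^{iz\Omega}\Big\|_{-b}^2\les\sum_\Omega\jb\Omega^{-2b}\|c_\Omega\|^2 .
\]
Applying this in each slot gives $\|\chi F_N\|_{-b}\les\sup_n|M||\Omega|^{-b}$. Conversely, take $f_1$ and $f_2$ to be normalized multiples of $\cos n_1x$ and $\cos n_2x$. By \eqref{q}, condition (P)$_0$ forces this supremum to be finite.

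Let $L_1$ and $L_2$ be the smallest and the largest of the $|n_j|$. Then
\[
|M||\Omega|^{-b}\sim\begin{cases}L_2^{-2s-b}L_1^{1+s-b}&\text{if }|n_0|=L_1,\\ L_2^{1-b}L_1^{-s-b}&\text{otherwise.}\end{cases}
\]
It suffices to test $L_1=1$ and $L_1\sim L_2$. The first case gives $b\ge1$ and $s\ge-b/2$. The second gives $s\ge1-2b$, which follows from these. Finally, (A3) holds for $s=0$.

(2) The estimates in \cite{HTT,Wa} bound the Duhamel operator in a space that lies between $U^2_\Delta H^s$ and $V^2_\Delta H^s$. So Corollary~\ref{COR}(i) applies.

(3) The solutions in \cite{Bo93,Ta} are constructed by a contraction argument, in \cite{Ta} after a smooth gauge transform. The flow maps are therefore smooth at the origin, which gives \eqref{Picard}. The KP-II nonlinearity satisfies (A3) in $L^2$.\qed

\end{document}
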